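\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newcommand{\Le}{\protect\reflectbox{\textup{L}}}
\newcommand{\pat}[4]{\ensuremath{\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}}}
\newcommand{\B}{\blacksquare}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The shapes on which X-diagrams and \Le-diagrams are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X-diagrams and \Le-diagrams are two families of 0-1 fillings, each defined by a
pair of forbidden $2\times2$ patterns. Postnikov showed that they are
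equinumerous on Young diagrams. Spiridonov extended this to \Le-complete shapes,
and Josuat-Verg\`es gave for these shapes a bijection preserving zero-rows and
zero-columns. We determine all the shapes on which such a bijection exists: they
are those that avoid fourteen subshapes of size $3\times3$. They include all moon
polyominoes, as well as shapes that no permutation of rows and columns makes
\Le-complete. Our bijection is explicit when one further $3\times3$ subshape is
avoided. The general case rests on a counting identity that cuts a shape along a
rectangle.
\end{abstract}

\section{Introduction}

Postnikov \cite{AP} indexed the cells of the totally nonnegative Grassmannian by
certain fillings of Young diagrams, the \Le-diagrams. He showed that they are as
numerous as a second family of fillings, which encode acyclic orientations of
bipartite graphs. Both families are defined by forbidden patterns, so they make
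sense on any set of cells.

\begin{definition}
A \emph{shape} is a finite set $S\subset\mathbb Z^2$ of \emph{cells}, in matrix
coordinates. A \emph{square} of $S$ is a set of four cells
$\{r,r'\}\times\{c,c'\}\subseteq S$; its rows and columns need not be adjacent.
A \emph{diagram} of shape $S$ is a map $S\to\{0,1\}$. It is
\begin{itemize}
\item an \emph{X-diagram} if no square is filled as \pat1001 or \pat0110,
\item a \emph{\Le-diagram} if no square is filled as \pat1110 or \pat0110.
\end{itemize}
We write $x(S)$ and $\ell(S)$ for the numbers of X-diagrams and of \Le-diagrams.
A \emph{zero-row} or \emph{zero-column} is one that contains no 1.
\end{definition}

Postnikov proved $x(S)=\ell(S)$ for Young diagrams in English notation, using a
four-term recurrence that goes back to Williams \cite{LW}. Spiridonov \cite{AS}
studied pairs of $2\times2$ patterns on arbitrary shapes and extended this
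recurrence. Josuat-Verg\`es \cite{JV} then found a bijective proof. He calls $S$
\emph{\Le-complete} if, for $r<r'$ and $c<c'$, the presence of $(r,c')$, $(r',c)$
and $(r',c')$ in $S$ forces that of $(r,c)$.

\begin{prop}[\cite{JV}]\label{known}
If $S$ is \Le-complete, there is a bijection between X-diagrams and \Le-diagrams
of shape $S$ that preserves the set of zero-rows and the set of zero-columns.
\end{prop}

Further bijections on Young diagrams are due to Selig, Smith and Steingr\'imsson
\cite{SSS} and, for another pair of patterns, to B\'enyi and Nagy \cite{BN}. Lewis
and Morales \cite{LM} considered related fillings of diagrams of permutations. To
our knowledge, the exact range of validity of Proposition~\ref{known} was not
known. We determine it here.

\begin{definition}
A \emph{subshape} of $S$ is a set $S\cap(I\times J)$, where $I$ is a set of rows
and $J$ a set of columns. Its \emph{holes} are the elements of
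$(I\times J)\setminus S$. A $3\times3$ subshape is \emph{punctured} if it has
exactly one hole. It is a \emph{bowtie} if it has exactly two holes, in different
rows and different columns. A bowtie is the union of two squares with a single
common cell, its \emph{joint}. The \emph{obstructions} are
\begin{itemize}
\item the punctured shapes whose hole is in position $(1,2)$, $(2,1)$ or $(2,2)$,
\item the bowties whose joint is the top-left cell of neither square.
\end{itemize}
A shape is \emph{admissible} if none of its subshapes is an obstruction. A
\emph{notch} is a punctured subshape whose hole is in position $(1,1)$.
\end{definition}

There are fourteen obstructions: the ten bowties whose joint is in the last row
or the last column, and
\begin{equation}\label{four}
\begin{matrix}\B&\cdot&\B\\ \B&\B&\B\\ \B&\B&\B\end{matrix}\qquad\qquad
\begin{matrix}\B&\B&\B\\ \cdot&\B&\B\\ \B&\B&\B\end{matrix}\qquad\qquad
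\begin{matrix}\B&\B&\B\\ \B&\cdot&\B\\ \B&\B&\B\end{matrix}\qquad\qquad
\begin{matrix}\cdot&\B&\B\\ \B&\B&\B\\ \B&\B&\cdot\end{matrix}
\end{equation}

\begin{thm}\label{main}
For any shape $S$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is a bijection between X-diagrams and \Le-diagrams of shape $S$
that preserves the set of zero-rows and the set of zero-columns.
\item[(ii)] Every subshape $S'$ of $S$ satisfies $x(S')=\ell(S')$.
\item[(iii)] $S$ is admissible.
\end{enumerate}
\end{thm}

For admissible shapes without notches we construct the bijection explicitly. This
class is already strictly larger than that of \Le-complete shapes. When notches
are present, the existence of the bijection is proved by counting.

Here are two families covered by the theorem. A shape is \emph{convex} if each of
its rows and columns is an interval. A \emph{moon polyomino} is a convex shape
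whose rows, seen as sets of columns, are totally ordered by inclusion.

\begin{corollary}\label{moon}
A convex shape satisfies (i) if and only if it avoids the last shape in
\eqref{four}. In particular every moon polyomino satisfies (i), and it has as
many \Le-diagrams as the Young diagram with the same column lengths.
\end{corollary}

\begin{corollary}\label{blow}
Take any shape without squares, and replace each row and each column by any
number of consecutive copies. The resulting shape satisfies (i).
\end{corollary}

The plan of the article is the following. Section~2 shows that admissibility is
necessary, and proves that an admissible shape with a square contains one of two
local configurations. Section~3 treats the first configuration by a bijection.
Section~4 treats the second one and completes the proof of Theorem~\ref{main}.
Section~5 contains the proofs of the corollaries and a refinement for Young
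diagrams.

\section{First results on the structure of shapes}

Transposition preserves X-diagrams, \Le-diagrams, notches and admissibility. We
say that a row $r$ and a column $c$ \emph{meet} if $(r,c)\in S$, and that they
\emph{miss} each other otherwise. We will use the following property of punctured
shapes and bowties.
\begin{itemize}
\item[$(*)$] Any two rows meet a common column, any two columns meet a common
row, and each hole lies in a $2\times2$ array whose other three positions are
cells.
\end{itemize}

\subsection{Closed segments and obstructions}

\begin{definition}
A \emph{closed segment} of $S$ is a set of cells, all in one row or all in one
column, such that no square contains exactly one of them.
\end{definition}

For example, whole rows and whole columns are closed segments.

\begin{lem}\label{closed}
Let $E$ be a union of closed segments of $S$.
\begin{enumerate}
\item The X-diagrams of shape $S$ that vanish on $E$ are the X-diagrams of shape
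$S\setminus E$, extended by 0s. The same holds for \Le-diagrams.
\item Every punctured subshape or bowtie of $S\setminus E$ is a subshape of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
A square that intersects $E$ has one of its rows or columns inside $E$. No
forbidden pattern has a zero-row or a zero-column, which gives the first
assertion. If a hole of a punctured subshape or bowtie of $S\setminus E$ were in
$E$, then by $(*)$ some square of $S$ would have exactly one cell in $E$.
\end{proof}

\begin{lem}\label{count}
If $S$ is an obstruction, then $x(S)\ne\ell(S)$.
\end{lem}

\begin{proof}
A square has 14 X-diagrams, and any given cell contains 0 in seven of them. So a
bowtie has $2\cdot7\cdot7=98$ X-diagrams. Among the 14 \Le-diagrams of a square,
the top-right cell contains 0 in eight, the bottom-left cell in eight, and the
bottom-right cell in six. So a bowtie that is an obstruction has
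$8\cdot8+6\cdot6=100$ or $8\cdot6+6\cdot8=96$ \Le-diagrams.

A punctured shape consists of a square $K$, a row of two cells and a column of
two cells. Once $K$ is filled, this row and this column are filled independently.
In an X-diagram the row has 4 fillings if the columns of $K$ are equal and 3
otherwise, and symmetrically for the column. Among the 14 fillings of $K$, four
have equal columns, four have equal rows, and two have both. Hence
$x(S)=9\cdot14+3\cdot4+3\cdot4+2=152$.

In a \Le-diagram, let $K$ be filled as \pat abcd, so that $bcd\neq110$. The
numbers of fillings of an additional row or column are as follows.
\[
\begin{array}{l|ccccccc}
bcd&000&001&010&011&100&101&111\\\hline
\text{middle column (for each $a$)}&4&4&3&3&2&4&3\\
\text{middle row (for each $a$)}&4&4&2&4&3&3&3\\
\text{top row (summed over $a$)}&6&6&4&6&8&8&8
\end{array}
\]
For the hole $(2,2)$, the first two lines give $\ell(S)=2\cdot77=154$. For the
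hole $(1,2)$, the first and last lines give $\ell(S)=150$. The hole $(2,1)$
follows by transposition.
\end{proof}

Lemma~\ref{closed}, applied to whole rows and columns, gives
(i)$\Rightarrow$(ii) in Theorem~\ref{main}. Lemma~\ref{count} gives
(ii)$\Rightarrow$(iii).

\subsection{Free corners and clean blocks}

\begin{definition}
A \emph{block} is a set $I\times J\subseteq S$ with $|I|,|J|\ge2$. Its
\emph{origin} is $(\min I,\min J)$ and its \emph{end} is $(\max I,\max J)$.
\begin{itemize}
\item The end $(i,j)$ is a \emph{free corner} if $\{i\}\times J$ and
$I\times\{j\}$ are closed segments.
\item The block is \emph{notched} if there are a row $t<\min I$ meeting every
column of $J$ and a column $s<\min J$ meeting every row of $I$, with
$(t,s)\notin S$.
\item The block is \emph{clean} if no square of $S$ has exactly one cell in it.
\end{itemize}
\end{definition}

\begin{prop}\label{structure}
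An admissible shape that contains a square has a free corner or a clean notched
block.
\end{prop}

\begin{proof}
A \emph{maximal block} is maximal for inclusion among all blocks. A \emph{maximal
notched block} is maximal among notched blocks. Order $\mathbb Z^2$ componentwise,
and let $(u,v)$ be maximal among the origins of all blocks of these two kinds.

\medskip\noindent
\textbf{Case 1: $(u,v)$ is the origin of a maximal block.} Among the maximal
blocks with this origin, choose $M=I\times J$ whose end $(i,j)$ is maximal. We
prove that $\{i\}\times J$ is closed. By transposition so is $I\times\{j\}$, and
$(i,j)$ is a free corner.

\smallskip
(a) \emph{A column $c'\notin J$ that meets the rows $u$ and $i$ satisfies $c'>j$.}
Since $M$ is maximal, $c'$ misses some $a\in I$, and $u<a<i$. The rows $u,a,i$ and
the columns $v,j,c'$ form a punctured subshape with its hole in the middle row.
By admissibility this hole is in the last column.

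\smallskip
(b) \emph{No column $s<v$ meets both $i$ and another row of $I$.} Suppose that
there is one, and let $I_0$ be the set of rows of $I$ that it meets. Choose $s$ so
that $\min I_0$ is as small as possible. By (a) we have $u\notin I_0$, so
$I_0\times J$ is notched. Let $I_1\times J_1$ be a maximal notched block
containing it, and let $t_1<\min I_1$ be a row meeting all of $J_1$.

The row $t_1$ meets all of $J$, so $t_1\in I$ and $\min I_1>u$. Every column of
$J_1$ meets $i$ and $t_1$, and $t_1<\min I_0$. By the choice of $s$, no such
column is to the left of $v$. So $I_1\times J_1$ has origin
$(\min I_1,v)>(u,v)$, a contradiction.

\smallskip
(c) Suppose now that a square contains $(i,c)$ and $(i,c')$, with $c\in J$ and
$c'\notin J$. Let $M'=I'\times J'$ be a maximal block containing this square. We
claim that its origin is at least $(u,v)$. If $I'\subseteq I$, this follows
from (b).

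Otherwise take any $r'\in I'\setminus I$ and any $c''\in J'\setminus J$. Since $M$
is maximal, $c''$ misses some $a\in I$ and $r'$ misses some $d\in J$. The squares
$\{a,i\}\times\{c,d\}$ and $\{i,r'\}\times\{c,c''\}$ form a bowtie with joint
$(i,c)$. As $a<i$, the joint must be the top-left cell of the second square. So
$r'>i$ and $c''>c$, which proves the claim.

Thus $M'$ has origin exactly $(u,v)$. Then $c'$ meets $u$ and $i$, so $c'>j$ by
(a). The end of $M'$ is therefore greater than $(i,j)$, against the choice of $M$.

\medskip\noindent
\textbf{Case 2: $(u,v)$ is not the origin of a maximal block.} Then no maximal
block has its origin at least $(u,v)$. Let $B=I\times J$ be a maximal notched
block with origin $(u,v)$, and let $t,s$ be as in the definition. We prove that
$B$ is clean.

\smallskip
(d) \emph{No column $c'\notin J$ meets both $t$ and a row $r\in I$.} Such a column
differs from $s$. If it misses some $a\in I$, the squares $\{t,r\}\times\{v,c'\}$
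and $\{r,a\}\times\{s,v\}$ form a bowtie with joint $(r,v)$. This is an
obstruction, because $t<r$ and $s<v$.

So $c'$ meets all of $I$. The rows $t,u,\max I$ and the columns $s,v,c'$ then form
a punctured subshape. Its hole $(t,s)$ is in the first row and not in the last
column, so it is in the first column. Hence $s<c'$, and $I\times(J\cup\{c'\})$ is
notched. This contradicts the maximality of $B$.

By transposition, no row outside $I$ meets both $s$ and a column of $J$.

\smallskip
(e) \emph{If $\{r,r'\}\times\{c,c'\}$ is a square with $(r,c)\in B$, $r'\notin I$
and $c'\notin J$, then $r<r'$ and $c<c'$.} By (d), neither $(t,c')$ nor $(r',s)$
is in $S$. If $r'$ misses some $d\in J$, the given square and
$\{t,r\}\times\{c,d\}$ form a bowtie with joint $(r,c)$. As $t<r$, the joint is
the top-left cell of the given square, as required. The case where $c'$ misses a
row of $I$ is symmetric.

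In the remaining case $(I\cup\{r'\})\times(J\cup\{c'\})$ is a block. The rows
$r',u,\max I$ and the columns $s,c,c'$ form a punctured subshape, whose hole
$(r',s)$ is not in the last column. If it were in position $(1,1)$, then
$I\times(J\cup\{c'\})$ would be notched, which is excluded. So it is in the last
row, and $r'>r$. Symmetrically $c'>c$.

\smallskip
(f) Suppose that a square as in (e) exists, and let $M'$ be a maximal block
containing it. Apply (e) to the squares of $M'$ that contain $(r,c)$. Every row of
$M'$ outside $I$ is below $r$, and every column of $M'$ outside $J$ is to the
right of $c$. So the origin of $M'$ is at least $(u,v)$, a contradiction.
\end{proof}

\section{The bijection $\Psi$ for shapes without notches}

As in \cite{JV}, we pass through intermediate objects called mixed diagrams. The
step used there converts a whole row. Ours converts a single cell, and it applies
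at any free corner.

\subsection{The bijection $\psi$ between X-diagrams and mixed diagrams}

Let $f=(i,j)$ be a free corner of $S$, with block $M=I\times J$. Put
\[
S'=S\setminus\{f\},\quad I_0=I\setminus\{i\},\quad J_0=J\setminus\{j\},\quad
\rho=\{i\}\times J_0,\quad \kappa=I_0\times\{j\}.
\]
The squares containing $f$ are exactly the sets $\{r,i\}\times\{c,j\}$ with
$r\in I_0$ and $c\in J_0$. The segments $\rho$ and $\kappa$ are closed in $S'$,
and no square of $S'$ intersects both.

\begin{lem}\label{delete}
Every obstruction or notch of $S'$ is a subshape of $S$.
\end{lem}

\begin{proof}
Suppose that $f$ is a hole of a punctured subshape or bowtie of $S'$. Once $f$ is
put back, each of the three rows and three columns is used by a square containing
$f$. So the whole $3\times3$ array lies in $M$. Then $f$ is its only hole, and it
is in position $(3,3)$.
\end{proof}

\begin{definition}
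A diagram of shape $S$ satisfies the \emph{corner condition} if it has a 1 in $f$,
or vanishes on $\rho$, or vanishes on $\kappa$. It is \emph{mixed} if moreover its
restriction to $S'$ is an X-diagram.
\end{definition}

A diagram of shape $S$ is a \Le-diagram if and only if it satisfies the corner
condition and its restriction to $S'$ is a \Le-diagram.

\begin{prop}\label{psi}
There is an explicit bijection $\psi$ from X-diagrams to mixed diagrams of shape
$S$. It changes no entry outside $M$, and it preserves the zero-rows and
zero-columns of the restriction to $M$.
\end{prop}

To define $\psi$, fix an X-diagram $T$ of shape $S'\setminus(\rho\cup\kappa)$. It
will not be modified. For $r\in I_0$ let $R_r=\{c\in J_0:T(r,c)=1\}$. These sets
are totally ordered by inclusion.

We describe an extension of $T$ to $S$ by a triple $(A,C,\varepsilon)$. Here
$A\subseteq J_0$ and $C\subseteq I_0$ are the positions of the 1s in $\rho$ and in
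$\kappa$, and $\varepsilon$ is the entry of $f$. Let $\cA$ be the family of sets
$A$ that extend $T$ to an X-diagram of shape $S'\setminus\kappa$, and define $\cC$
symmetrically. Both families contain $\emptyset$. The X-diagrams of shape $S'$
that extend $T$ correspond to the pairs in $\cA\times\cC$.

Put $C(A)=\{r\in I_0:R_r\supsetneq A\}$. We need four facts.
\begin{itemize}
\item[(F1)] \emph{Each $A\in\cA$ is comparable with each $R_r$.} This is pattern
avoidance in the rows $r$ and $i$.
\item[(F2)] \emph{If $C\in\cC$, $r\in C$ and $r'\in I_0\setminus C$, then
$R_{r'}\subseteq R_r$.} This is pattern avoidance in the rows $r$ and $r'$.
\item[(F3)] \emph{Each $R_r$ belongs to $\cA$.} Take $A=R_r$. Since $\rho$ is
closed, a forbidden pattern intersecting $\rho$ has both columns in $J_0$.
Replacing the row $i$ by the row $r$ would give a forbidden pattern in $T$.
\item[(F4)] \emph{If $A\in\cA$, then $C(A)\in\cC$.} Otherwise there are rows
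$r\in C(A)$ and $r'\in I_0\setminus C(A)$, and a column $c'$, with $T(r,c')=0$ and
$T(r',c')=1$. But $R_r\supsetneq A\supseteq R_{r'}$, so $c'$ and a column of
$R_r\setminus R_{r'}$ give a forbidden pattern in $T$.
\end{itemize}

Call a pair $(A,C)\in\cA\times\cC$ \emph{$\varepsilon$-good} if $(A,C,\varepsilon)$
is an X-diagram. Looking at the squares containing $f$, we find:
\[
\text{0-good}\iff R_r\supseteq A\text{ for all }r\in C,\qquad
\text{1-good}\iff R_r\subseteq A\text{ for all }r\in I_0\setminus C.
\]
Every pair is 0-good or 1-good. Indeed, otherwise (F1) gives
$R_r\subsetneq A\subsetneq R_{r'}$ with $r\in C$ and $r'\notin C$, against (F2).
Let $\cN$ be the set of pairs that are both 0-good and 1-good. Let $\cZ$ be the
set of pairs with $A=\emptyset$ or $C=\emptyset$; these are all 0-good.

\begin{lem}
The following map is a bijection from $\cN$ to $\cZ$:
\[
\theta(A,C)=\begin{cases}(A,\emptyset)&\text{if }C=C(A),\\
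(\emptyset,C)&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
By (F1) and (F4), the pair $(A,C(A))$ is in $\cN$ for every $A\in\cA$. So the
first rule produces each pair $(A,\emptyset)$ exactly once.

Any other $(A,C)\in\cN$ has $C\supsetneq C(A)$. Then $C$ is not empty, and $A$ is
the smallest of the sets $R_r$ with $r\in C$. Conversely, take a nonempty
$C\in\cC$, and let $A=R_r$ be the smallest such set. By (F2) and (F3) we have
$(A,C)\in\cN$, and $r\in C\setminus C(A)$. So the second rule produces each pair
$(\emptyset,C)$ with $C\ne\emptyset$ exactly once.
\end{proof}

Start from a pair in $\cN\setminus\cZ$ and apply $\theta$ until the result is no
longer in $\cN$. This process stops, because $\theta$ is injective and the initial
pair is not in its image. We get a bijection
$\theta^*:\cN\setminus\cZ\to\cZ\setminus\cN$, whose inverse is obtained by
iterating $\theta^{-1}$. For an X-diagram $(A,C,\varepsilon)$, define
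\[
\psi(A,C,\varepsilon)=\begin{cases}
(A,C,\varepsilon)&\text{if }\varepsilon=1\text{ or }(A,C)\in\cZ,\\
(A,C,1)&\text{if }\varepsilon=0\text{ and }(A,C)\notin\cN\cup\cZ,\\
(\theta^*(A,C),1)&\text{if }\varepsilon=0\text{ and }(A,C)\in\cN\setminus\cZ.
\end{cases}
\]

\begin{proof}[Proof of Proposition \ref{psi}]
The mixed diagrams extending $T$ are the triples $(A,C,0)$ with $(A,C)\in\cZ$, and
all triples $(A,C,1)$ with $(A,C)\in\cA\times\cC$. The first rule produces the
former, and the latter for 1-good pairs. A pair that is not 1-good is 0-good. It
is produced by the second rule if it is outside $\cZ$, and by the third rule if it
is in $\cZ$. So $\psi$ is a bijection.

Suppose that $\psi$ changes the diagram. Then $A$ and $C$ are nonempty and the
pair is 0-good, so $T$ equals 1 on $C\times A$. Hence the rows in $C$ and the
columns in $A$ keep a 1 inside $I_0\times J_0$. The map $\psi$ can only erase 1s
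from $\rho$ and $\kappa$, and it puts a 1 in $f$. So the zero-rows and
zero-columns of $M$ do not change.
\end{proof}

\subsection{The bijection $\Psi$ between X-diagrams and \Le-diagrams}

Let $S$ be admissible and without notches. If $S$ has no square, let $\Psi$ be the
identity. Otherwise $S$ has a free corner by Proposition~\ref{structure}, since a
notched block would give a notch. Choose one by any fixed rule. Then $\Psi$
consists in applying $\psi$, and afterwards applying $\Psi$ recursively to the
restriction to $S'$. This is possible by Lemma~\ref{delete}.

\begin{prop}\label{Psi}
If $S$ is admissible and has no notch, $\Psi$ is a bijection from X-diagrams to
\Le-diagrams of shape $S$. A diagram vanishes on a closed segment if and only if
its image does. In particular $\Psi$ preserves zero-rows and zero-columns.
\end{prop}

\begin{proof}
We use induction on $|S|$. The bijection for $S'$ preserves vanishing on $\rho$
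and on $\kappa$, hence the corner condition. So it sends mixed diagrams
bijectively to \Le-diagrams.

Let $\sigma$ be a closed segment of $S$. Then $\sigma\cap M$ is empty or is a whole
row or column of $M$, so $\psi$ preserves vanishing on $\sigma$. The recursive
step preserves it too, because $\sigma\setminus\{f\}$ is closed in $S'$.
\end{proof}

The notch and the fourteen obstructions all violate \Le-completeness. So
Proposition~\ref{Psi} contains Proposition~\ref{known}.

\subsection{Example}

On a single square, $\psi$ replaces \pat1110 by \pat1001 and fixes the other
X-diagrams. The shape below is admissible and has no notch, but it is not
\Le-complete. We use the free corner $(3,2)$, and then $(2,3)$:
\[
\begin{matrix}1&\cdot&1\\1&1&0\\1&\mathbf0&\cdot\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}1&\cdot&1\\1&0&\mathbf0\\0&1&\cdot\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}1&\cdot&0\\0&0&1\\0&1&\cdot\end{matrix}
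\]

\section{Generalization to all admissible shapes}

It remains to deal with a clean notched block. The rest of the diagram acts on
such a block through conditions on its rows and, separately, conditions on its
columns. We first count the fillings of a rectangle under conditions of this
kind.

\subsection{Rectangles with constraints}

We identify each row or column of a rectangular diagram with the set of positions
of its 1s.

\begin{definition}
A \emph{constraint} on a finite totally ordered set $I$ is a pair $\cP=(P,Z)$ with
$P\subseteq I\times I$ and $Z\subseteq I$. A diagram of shape $I\times J$
\emph{obeys} $\cP$ if row $r$ is contained in row $r'$ for each $(r,r')\in P$, and
the rows in $Z$ are zero-rows. A constraint $\cQ$ on $J$ applies to the columns in
the same way. We write $x(\cP,\cQ)$ and $\ell(\cP,\cQ)$ for the numbers of
X-diagrams and \Le-diagrams that obey both.

The constraint $\cP$ is \emph{regular} if each $(r,r')\in P$ satisfies $r<r'$, and
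$(r'',r')\in P$ for all $r''\in I$ with $r<r''<r'$. We write $[a]$ for the empty
constraint on a set of $a\ge0$ elements. It is regular.
\end{definition}

Call a map $\alpha:I\to\mathbb Z_{\ge0}$ \emph{compatible} with $\cP$ if it
vanishes on $Z$ and $\alpha(r)\le\alpha(r')$ for $(r,r')\in P$. Let $e_k(\cP)$ be
the number of compatible maps whose set of nonzero values is $\{1,\dots,k\}$. The
number of compatible maps with values in $\{0,\dots,z-1\}$ is a variant of the
order polynomial \cite{St}:
\[
\Omega_\cP(z)=\sum_{k=0}^{|I|}e_k(\cP)\binom{z-1}{k}
=\sum_{a=0}^{|I|}\omega_a(\cP)\,z^a .
\]
The second equality defines the numbers $\omega_a(\cP)$. We also write
$\binom{z-1}{k}=\sum_a \mu_{ka}z^a$ and put
$\gamma^{(n)}_{ab}=\sum_{k=0}^n \mu_{ka}\mu_{kb}$.

\begin{lem}\label{bilinear}
For any constraints $\cP$ on $I$ and $\cQ$ on $J$, and $n=\min(|I|,|J|)$, we have
\begin{align}
x(\cP,\cQ)&=\sum_{a=0}^{|I|}\omega_a(\cP)\,x([a],\cQ),\label{lin}\\
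x(\cP,\cQ)&=\sum_{a,b=0}^{n}\gamma^{(n)}_{ab}\,x(\cP,[a])\,x([b],\cQ).\label{cut}
\end{align}
\end{lem}

\begin{proof}
We use the classical encoding of rectangular X-diagrams, also called lonesum
matrices, by two ordered set partitions (see \cite{Br}). The distinct nonzero rows
of an X-diagram form a chain $D_1\subsetneq\dots\subsetneq D_k$. Let $\alpha(r)$
be the index of row $r$ in this chain, or 0 for a zero-row. Let $\beta(c)$ be the
number of sets $D_h$ that contain $c$. The entry $(r,c)$ is 1 exactly when
$\alpha(r)+\beta(c)>k$.

This is a bijection onto the triples $(k,\alpha,\beta)$ in which both maps have
$\{1,\dots,k\}$ as their set of nonzero values. The diagram obeys $\cP$ and $\cQ$
if and only if $\alpha$ and $\beta$ are compatible with them. Therefore
\[
x(\cP,\cQ)=\sum_{k=0}^{n}e_k(\cP)\,e_k(\cQ)=\langle\Omega_\cP,\Omega_\cQ\rangle,
\]
where $\langle\ ,\ \rangle$ is the bilinear form for which the polynomials
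$\binom{z-1}{k}$ are orthonormal. Since $\Omega_{[a]}=z^a$, this gives
\eqref{lin}. It also gives
\[
e_k(\cP)=\Big\langle\Omega_\cP,\binom{z-1}k\Big\rangle=\sum_a\mu_{ka}\,x(\cP,[a]),
\]
and likewise $e_k(\cQ)=\sum_b\mu_{kb}\,x([b],\cQ)$. Identity \eqref{cut} follows.
\end{proof}

\begin{prop}\label{key}
If $\cP$ and $\cQ$ are regular, then $\ell(\cP,\cQ)=x(\cP,\cQ)$. Consequently,
for regular constraints, \eqref{cut} also holds with $\ell$ in place of $x$.
\end{prop}

\begin{proof}
We use induction on $|I|+|J|$. The result is trivial if $I$ or $J$ is empty. Let
$m=|I|$. We claim that the equality for $(\cP,\cQ)$ follows from the equality for
$([m],\cQ)$. Granting this, the transposed claim reduces the problem further to
$([m],[\,|J|\,])$. That case is Proposition~\ref{Psi} for a rectangle.

Suppose first that some row $r$ is in $Z$. Delete it, and add to $Z$ all rows $r''$
with $(r'',r)\in P$. The new constraint is regular and neither count changes, so
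we conclude by induction.

Now assume $Z=\emptyset$. Let $I_2$ consist of the last row and of all rows from
which it can be reached by a sequence of pairs of $P$. Let $I_1=I\setminus I_2$.
By regularity $I_2$ is a final interval of $I$, and no pair of $P$ has one element
in $I_1$ and the other in $I_2$.

If $I_1$ is empty, the last row contains all the others. It cannot take part in a
forbidden pattern, since each of the three patterns has a 1 above a 0. Fix its
content $D\subseteq J$, consistently with $\cQ$. The other rows must then obey the
restriction of $\cP$, and the constraint $\cQ$ with $J\setminus D$ added to its
zero set. These constraints are regular, so we conclude by induction.

If $I_1$ is not empty, let $\cP_1$ and $\cP_2$ be the restrictions of $\cP$ to
$I_1$ and $I_2$. Then $\Omega_\cP=\Omega_{\cP_1}\Omega_{\cP_2}$. For $D\subseteq J$,
let $\ell_D$ count the \Le-diagrams whose set of nonzero columns is $D$. Let
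$\cQ_D$ be obtained from $\cQ$ by adding all pairs $(c,c')$ with $c<c'$ and
$c'\in D$. It is regular. If the top part $I_1\times J$ has $D$ as its set of
nonzero columns, the added pairs express exactly the pattern avoidance for squares
with one row in each part. Thus
\begin{equation}\label{stack}
\ell(\cP,\cQ)=\sum_{D\subseteq J}\ell_D(\cP_1,\cQ)\,\ell(\cP_2,\cQ_D).
\end{equation}

By induction and \eqref{lin}, for $h=1,2$ and every regular constraint $\cQ'$ on
$J$, we have
\[
\ell(\cP_h,\cQ')=\sum_{a=0}^{|I_h|}\omega_a(\cP_h)\,\ell([a],\cQ').
\]
The same identity holds for $\ell_D$, by inclusion-exclusion on the zero set of
$\cQ'$. Substitute these identities in \eqref{stack}, and use \eqref{stack} again
with $[a]$ and $[b]$ in place of $\cP_1$ and $\cP_2$. We obtain
\[
\ell(\cP,\cQ)=\sum_{a,b}\omega_a(\cP_1)\,\omega_b(\cP_2)\,\ell([a+b],\cQ)
=\sum_{a=0}^{m}\omega_a(\cP)\,\ell([a],\cQ).
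\]
Here $\ell([a],\cQ)=x([a],\cQ)$, by induction for $a<m$ and by assumption for
$a=m$. The claim now follows from \eqref{lin}.
\end{proof}

\subsection{Cutting a shape along a clean block}

Let $S$ be admissible, and let $B=I\times J$ be a clean notched block, with $t$ and
$s$ as in the definition. Put $n=\min(|I|,|J|)$. For $0\le a,b\le n$, we build a
shape $S_{a,b}$ from $S$ as follows.
\begin{itemize}
\item Delete the cells of $B$.
\item Immediately to the right of each of the first $a$ columns of $J$, insert a
new column that meets exactly the rows of $I$.
\item Immediately below each of the first $b$ rows of $I$, insert a new row that
meets exactly the columns of $J$.
\end{itemize}
The rows and columns of $S$ keep their names and are called \emph{old}.

\begin{lem}\label{fewer}
The shape $S_{a,b}$ is admissible and has fewer notches than $S$.
\end{lem}

\begin{proof}
Let $\pi$ fix the old rows and columns, and send each new one to the old one just
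before it. It sends the cells of the new rows and columns into $B$, and it fixes
the cells of $S\setminus B$.

Let $N$ be a punctured subshape or a bowtie of $S_{a,b}$. A new column and its
image meet no common row of $S_{a,b}$, and the same holds for rows. So by $(*)$,
the map $\pi$ is strictly increasing on the rows and on the columns of $N$.

We check that $\pi$ sends holes of $N$ to holes. Let $(r,c)$ be a hole, and let
$(r,c')$, $(r',c)$, $(r',c')$ be cells of $N$, as in $(*)$. Suppose that
$\pi(r,c)\in S$. Then the four positions are sent to a square of $S$. If this
square is disjoint from $B$, then $r$ and $c$ are old and $(r,c)\in S\setminus B$,
which is absurd. Otherwise, since $B$ is clean, we may assume by symmetry that
$\pi(r)$ and $\pi(r')$ are in $I$. As $r$ and $r'$ meet a common column, they are
both new or both in $I$.
\begin{itemize}
\item If they are both new, they meet the same columns, so $(r,c)$ is a cell.
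\item If they are both in $I$, the column $c$ meets $r'$, so it is new, or old and
outside $J$. In both cases $(r,c)$ is a cell.
\end{itemize}
This is again absurd. Hence $\pi(N)$ is a subshape of $S$ identical to $N$, and
$S_{a,b}$ is admissible.

Next, $N$ is determined by $\pi(N)$. Indeed, a cell outside $B$ comes from an old
row and an old column. A cell of $B$ comes from a row and a column of which
exactly one is new. So for each cell of $\pi(N)$, the preimage in $N$ of its row
determines that of its column, and conversely. Since $\pi(N)$ has a hole, it has a
cell outside $B$. Starting from this cell, $(*)$ lets us recover all of $N$.

Finally, take two rows $r_1,r_2\in I$ and two columns $c_1,c_2\in J$. The notch of
$S$ on the rows $t,r_1,r_2$ and the columns $s,c_1,c_2$ is not of the form
$\pi(N)$. Its cells $(r_1,s)$ and $(t,c_1)$ would force $N$ to use the old row
$r_1$ and the old column $c_1$, and these do not meet in $S_{a,b}$.
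\end{proof}

\begin{lem}\label{unglue}
We have
\[
x(S)=\sum_{a,b=0}^n\gamma^{(n)}_{ab}\,x(S_{a,b})\qquad\text{and}\qquad
\ell(S)=\sum_{a,b=0}^n\gamma^{(n)}_{ab}\,\ell(S_{a,b}).
\]
\end{lem}

\begin{proof}
Since $B$ is clean, a square that intersects $B$ without being contained in it is
of one of two types. Either its rows are in $I$ and exactly one of its columns is
in $J$, or the transposed situation holds.

Let $c'\notin J$ be a column that meets at least two rows of $I$. It misses $t$,
because $B$ is clean. So it does not lie between two columns of $J$, as this would
give a punctured subshape with hole $(1,2)$. If it is to the left of $J$, the rows
of $I$ that it meets form an interval of $I$. Otherwise we would have a punctured
subshape with hole $(2,1)$.

Fix a \Le-diagram $T$ of shape $S\setminus B$. The squares of the first type
impose the following conditions on the filling of $B$, for all rows $r<r'$ of $I$
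that meet a column $c'\notin J$.
\begin{itemize}
\item If $c'$ is to the left of $J$ and $T(r',c')=1$, then row $r$ of $B$ is
contained in row $r'$.
\item If $c'$ is to the right of $J$, with $T(r,c')=1$ and $T(r',c')=0$, then row
$r'$ of $B$ is a zero-row.
\end{itemize}
By the previous paragraph these conditions form a regular constraint $\cP_T$ on
$I$. Symmetrically, the squares of the second type give a regular constraint
$\cQ_T$ on $J$. So $T$ extends to exactly $\ell(\cP_T,\cQ_T)$ \Le-diagrams of
shape $S$.

In $S_{a,b}$, a square that uses a new column has both rows in $I$. Its other
column is new, or old and outside $J$. Each column $c'$ as above lies on the same
side of the new columns as of $J$. So the new columns must form a \Le-diagram that
obeys $\cP_T$, and they are subject to no other condition. The same holds for the
new rows with $\cQ_T$. Hence $T$ extends to exactly
$\ell(\cP_T,[a])\,\ell([b],\cQ_T)$ \Le-diagrams of shape $S_{a,b}$. The second
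identity follows from Proposition~\ref{key} by summing over $T$.

For an X-diagram $T$ of shape $S\setminus B$, the condition is that row $r$ of $B$
is contained in row $r'$ whenever some column $c'\notin J$ has $T(r,c')=0$ and
$T(r',c')=1$, in whichever order $r$ and $r'$ come. The condition on columns is
symmetric. These constraints need not be regular, but \eqref{cut} holds for all
constraints. The same argument gives the first identity.
\end{proof}

For example, let $S$ be the notch itself. Then $n=2$, and $S_{a,b}$ consists of
two independent rectangles of sizes $2\times(a+1)$ and $(b+1)\times2$. For
$a=0,1,2$ the first one has $4$, $14$, $46$ diagrams of either kind. So
\[
x(S)=\ell(S)=4^2+(14-4)^2+\Big(\frac{46-3\cdot14+2\cdot4}{2}\Big)^2=152 .
\]

\subsection{End of the proof of Theorem \ref{main}}

We first show that $x(S)=\ell(S)$ for every admissible shape $S$. We use induction
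on the number of notches and, for a given number of notches, on the number of
cells. If $S$ has no square, both numbers equal $2^{|S|}$. Otherwise we apply
Proposition~\ref{structure}.

If $S$ has a clean notched block, the result follows from Lemmas~\ref{fewer}
and~\ref{unglue}. If $S$ has a free corner, we count mixed diagrams using
Proposition~\ref{psi} and Lemma~\ref{closed}. This gives a local form of the
recurrence of \cite{LW,AP,AS}:
\[
x(S)=x(S')+x(S'\setminus\rho)+x(S'\setminus\kappa)-x(S'\setminus(\rho\cup\kappa)).
\]
The corner condition gives the same recurrence for $\ell$. By Lemmas~\ref{delete}
and~\ref{closed}, the four shapes on the right are admissible and have no more
notches than $S$. They have fewer cells, so $x(S)=\ell(S)$.

Every subshape of an admissible shape is admissible. By Lemma~\ref{closed}, for
all $I$ and $J$ there are thus as many X-diagrams as \Le-diagrams of shape $S$
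that vanish outside $I\times J$. By inclusion-exclusion, there are as many of each
kind with any prescribed set of zero-rows and set of zero-columns. This proves
(iii)$\Rightarrow$(i). \qed

\section{Related results and conclusion}

\begin{proof}[Proof of Corollary \ref{moon}]
In a convex shape, the holes of a punctured subshape or of a bowtie must be at
corners of the $3\times3$ array. The only obstruction with this property is the
last shape in \eqref{four}. Its first and last rows are not comparable, so it does
not occur in a moon polyomino. Finally, $x(S)$ is invariant under permutations of
rows and of columns, and such permutations turn a moon polyomino into a Young
diagram.
\end{proof}

The last assertion of Corollary~\ref{moon} was obtained in \cite{JV} for
polyominoes whose columns are aligned at the top. It is analogous to Rubey's
theorem \cite{Ru} on chains in fillings of moon polyominoes.

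\begin{proof}[Proof of Corollary \ref{blow}]
In every square of the new shape, the two rows are copies of one row, or the two
columns are copies of one column. This excludes bowties, whose rows are pairwise
different, as are their columns. In a punctured subshape, consider a square that
uses the row of the hole. Its rows are different, so the two full columns are
copies of one column. The column of the hole therefore does not lie between them.
The same holds for rows. So the hole is at a corner, and the subshape is not an
obstruction.
\end{proof}

For instance, start from the $3\times3$ array minus its diagonal, and double every
row and column. The resulting shape has no free corner, since each of its cells
lies in two maximal blocks. No permutation of its rows and columns makes it
\Le-complete, since this is already impossible for the initial shape.

\medskip

Proposition~\ref{key} also gives a refinement for Young diagrams. A row is
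\emph{unrestricted} if none of its 0s has a 1 above it, and a column is
\emph{unrestricted} if none of its 0s has a 1 to its left. Besides the bijection
of Proposition~\ref{known}, a second one is given in \cite{JV}, which preserves
zero-columns and unrestricted rows. These parameters, and the unrestricted
columns, can all be preserved at once.

\begin{prop}
For every Young diagram $\lambda$ in English notation, there is a bijection
between X-diagrams and \Le-diagrams of shape $\lambda$ that preserves the sets of
zero-rows, zero-columns, unrestricted rows and unrestricted columns.
\end{prop}

\begin{proof}
Mark some rows and columns as required to be zero, and some as required to be
unrestricted. By inclusion-exclusion, it suffices to show that as many X-diagrams
as \Le-diagrams respect the marks. We use induction on the number of distinct row
lengths. For a rectangle the marks are regular constraints, and
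Proposition~\ref{key} applies.

Otherwise choose $i$ with $\lambda_i>\lambda_{i+1}=j>0$, and put
$B=\{1,\dots,i\}\times\{1,\dots,j\}$. No square has exactly one cell in $B$. The
rest of $\lambda$ consists of a right part and a lower part. Fix fillings of these
two parts that avoid the patterns and respect the marks.

As in Lemma~\ref{unglue}, pattern avoidance imposes constraints on the rows and on
the columns of $B$. The marks on the first $i$ rows add regular conditions on the
rows of $B$. A column of the right part that is marked as unrestricted forces the
rows of $B$ in which it has a 0 to be zero-rows. The transposed statements hold
for the first $j$ columns and for the rows of the lower part. For \Le-diagrams the
resulting constraints are regular.

Now apply \eqref{cut} and Proposition~\ref{key}, and sum over the two fixed
fillings. Both counts become the same linear combination of products of two counts
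for marked Young diagrams. The first is the right part with $a$ unmarked columns
of height $i$ added on its left. The second is the lower part with $b$ unmarked
rows of length $j$ added on top. Each has fewer distinct row lengths than
$\lambda$, so we conclude by induction.
\end{proof}

The coefficients in Lemma~\ref{unglue} are rational and of both signs. So in the
presence of a notch, our proof establishes that a bijection exists without giving
a direct rule for it. Finding such a rule remains open.

\begin{thebibliography}{99}

\bibitem{BN} B. B\'enyi and G. V. Nagy, Lonesum and $\Gamma$-free 0-1 fillings of
Ferrers shapes, arXiv:1911.10342.

\bibitem{Br} C. Brewbaker, A combinatorial interpretation of the poly-Bernoulli
numbers and two Fermat analogues, \emph{Integers} 8 (2008), A02.

\bibitem{JV} M. Josuat-Verg\`es, Bijections between pattern-avoiding fillings of
Young diagrams, \emph{J. Combin. Theory Ser. A} 117 (2010), 1218--1230;
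arXiv:0801.4928.

\bibitem{LM} J. B. Lewis and A. H. Morales, Combinatorics of diagrams of
permutations, \emph{J. Combin. Theory Ser. A} 137 (2016), 273--306;
arXiv:1405.1608.

\bibitem{AP} A. Postnikov, Total positivity, Grassmannians, and networks,
arXiv:math/0609764.

\bibitem{Ru} M. Rubey, Increasing and decreasing sequences in fillings of moon
polyominoes, \emph{Adv. in Appl. Math.} 47 (2011), 57--87; arXiv:math/0604140.

\bibitem{SSS} T. Selig, J. P. Smith and E. Steingr\'imsson, EW-tableaux,
Le-tableaux, tree-like tableaux and the Abelian sandpile model, arXiv:1711.01622.

\bibitem{AS} A. Spiridonov, Pattern-avoidance in binary fillings of grid shapes
(short version), \emph{DMTCS Proc.} AJ (FPSAC 2008), 677--690. Full version: Ph.D.
thesis, MIT, 2009.

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~1, second
edition, Cambridge University Press, 2012.

\bibitem{LW} L. K. Williams, Enumeration of totally positive Grassmann cells,
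\emph{Adv. Math.} 190 (2005), 319--342.

\end{thebibliography}

\end{document}
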